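\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\Ga{\Gamma}\def\de{\delta}
\def\De{\Delta}\def\ep{\varepsilon}\def\ze{\zeta}\def\ka{\kappa}
\def\la{\lambda}\def\La{\Lambda}\def\vpi{\varpi}\def\si{\sigma}
\def\om{\omega}\def\Th{\Theta}\def\nab{\nabla}\def\wh{\widehat}
\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\one{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Finite Markov chains coupled to metastable Markov processes with any
number of wells}
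\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov process with several metastable wells is usually described by an
approximating Markov chain on the wells. Kurtz and Swanson asked whether an
exact Markov chain can be coupled to the process so that it indicates the
current well and has the correct mean transition times. They settled the case of
a double-well diffusion in one dimension. We construct such a coupling for any
number of wells and any number of time scales, without assuming reversibility.
The coupled chain is the one suggested by the theory of Freidlin and Wentzell,
and the error bounds are uniform over all time. The main step is an exact
intertwining of the process with an auxiliary chain on pairs of wells, through
probability measures that are each concentrated in one well. The general theorem
is not asymptotic. It applies to gradient diffusions in any dimension, with
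degenerate critical points allowed, to non-gradient diffusions with periodic or
chaotic attractors, and to finite Markov chains. A diffusion on the circle with
three wells shows that an intertwining of this kind with only one state for each
well need not exist.
\end{abstract}

\section{Introduction}\label{S:intro}

For $\ep>0$, let $X_\ep$ be the diffusion with generator
\begin{equation}\label{gen}
  A=\ep\De+b\cdot\nab .
\end{equation}
The state space $E$ is either $\bR^d$, with $b=-\nab F$ for a confining
potential $F$, or a compact manifold, where $b$ need not be a gradient. The
hypotheses are listed in Section \ref{S:drift}. Suppose the flow of $b$ has
attractors $\cK_0,\ldots,\cK_m$, with basins $D_0,\ldots,D_m$. In the gradient
case the attractors are the local minima of $F$. Choose $x_j\in\cK_j$, and let
$B_j$ be the closed ball about $x_j$ of a small radius $\rho$.

When $\ep$ is small, $X_\ep$ remains near one attractor for an exponentially
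long time and then moves to another. Write $\tau_\Ga$ for the hitting time of a
set $\Ga$, and $\si_i$ for the hitting time of $\bigcup_{j\ne i}B_j$. The
natural model for the motion between attractors is the Markov chain on
$E_0=\{0,\ldots,m\}$ with rates
\begin{equation}\label{Qdef}
  Q_{ij}=\frac{P^{x_i}(X_\ep(\si_i)\in B_j)}{E^{x_i}[\si_i]},\qquad j\ne i .
\end{equation}
We call it the \textit{Freidlin--Wentzell chain}. Its rates typically have many
different exponential orders.

Much is known about approximation by such chains. Logarithmic asymptotics are in
\cite{FW}, and sharp asymptotics for reversible diffusions are in
\cite{BEGK2,BGK}. Convergence of the rescaled diffusion to a Markov chain is
proved in \cite{RS,LS}, following the program of Beltr\'an and Landim \cite{BL}.
(See also the survey \cite{La} and the resolvent criterion in \cite{LMS}.) Each
of these limit theorems concerns a bounded interval on one time scale. The
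quasi-stationary approach \cite{DLLN} gives an exact exponential law, but for a
single exit from a single well.

Kurtz and Swanson \cite{KS1} proposed to replace approximation by coupling. They
asked for a Markov chain $Y_\ep$ on $E_0$, constructed jointly with $X_\ep$,
such that
\begin{gather}
  P(X_\ep(t)\in D_j\mid Y_\ep(t)=j)\to1,\label{track}\\
  E^i[\tau_j^{Y_\ep}]\sim E^{x_i}[\tau_{B_j}^{X_\ep}]\label{match}
\end{gather}
as $\ep\to0$, for all $j$ and all $i\ne j$. Their construction rests on an
\textit{intertwining} (see \cite{RP,DF}). This consists of a generator $R$ on a
finite set and probability measures $\al(z,\cdot)$ satisfying
\begin{equation}\label{inter}
  \int_E\al(z,dx)P_t(x,\cdot)=\sum_{z'}(e^{tR})_{zz'}\,\al(z',\cdot),
  \qquad t\ge0,
\end{equation}
where $P_t$ is the transition function of the process. Solutions of
\eqref{inter} that are close to the stationary distribution are produced in
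\cite{KS1}. For \eqref{track}, however, the measures must be nearly disjoint.
The same difficulty appears in \cite{ACGM}. In \cite{KS2}, the problem is solved
for a double-well potential in one dimension.

In this paper we solve it for any number of wells, in any dimension, and with no
condition of reversibility or of nondegeneracy of the critical points. In
Theorem \ref{T:diff} we construct a Markov process $(X_\ep,Y_\ep,Z_\ep)$ on
$E\times E_0\times E_0^2$ with the following properties.
\begin{enumerate}[(a)]
  \item The diffusion $X_\ep$ evolves autonomously, and $(Y_\ep,Z_\ep)$ jumps at
        rates that depend on the current position of $X_\ep$.
  \item The marginal process $Y_\ep$ is exactly the Freidlin--Wentzell chain.
  \item Both \eqref{track} and \eqref{match} hold with exponentially small
        errors. The error in \eqref{track} is uniform in $t\in[0,\infty)$ and in
        the initial distribution of $Y_\ep$.
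  \item The pair $(Y_\ep,Z_\ep)$ is a finite Markov chain. Given its entire
        past, $X_\ep(t)$ has distribution $\al(Z_\ep(t),\cdot)$, and each of
        these $(m+1)^2$ measures is concentrated in a single well.
\end{enumerate}
As in \cite{KS1}, the conditional distribution in (d) is imposed at time zero.
The auxiliary variable $Z_\ep$ cannot in general be removed from (d). In Section
\ref{S:example} we give a diffusion with three wells for which no three-state
intertwining tracks the wells. On the other hand, if the process is observed
only at multiples of a short lag, then one state for each well always suffices
(Proposition \ref{P:slow}).

The idea is as follows. The eigenmeasures belonging to the $m+1$ eigenvalues
nearest zero span an invariant space, which has a basis of probability measures,
one in each well. In this basis the generator acts as a matrix $L$. (Reductions
of this type are used in molecular dynamics; see \cite{KW}.) The matrix $L$ is
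close to $Q$, but it may have negative entries off the diagonal. We estimate
$L-Q$ in a weighted norm that treats all the time scales at once. We then show
that the discrepancy can be absorbed exactly by a chain that remembers one well
it has recently occupied. The use of extra states to restore positivity is
familiar from the theory of hidden Markov chains and phase-type distributions
\cite{Dh,OC}. Here we must keep the number of states bounded as $\ep\to0$, keep
each state within one well, and preserve even the smallest rates.

Section \ref{S:general} carries this out for a general Markov process, with
explicit error bounds. The results are Theorems \ref{T:Z} and \ref{T:Y}. Section
\ref{S:diff} treats diffusions, and the appendix contains three lemmas on finite
Markov chains.

\section{The general coupling}\label{S:general}

\subsection{Assumptions and definitions}

Let $X$ be a cadlag strong Markov process on a complete and separable metric
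space $E$, with transition function $P_t$ and stationary distribution $\vpi$. We
write $\mu(f)=\int f\,d\mu$ and $\|\mu\|=|\mu|(E)$. For closed $\Ga$, let
$\tau_\Ga=\inf\{t\ge0:X(t)\in\Ga\}$. Fix $m\ge1$, disjoint closed sets
$B_0,\ldots,B_m$ with union $B$, and points $x_i\in B_i$. Put
\[
  \si_i=\tau_{B\setminus B_i},\qquad h_j(x)=P^x(X(\tau_B)\in B_j).
\]
Let $Q$ be the generator given by \eqref{Qdef}, with $X$ in place of $X_\ep$,
and let $q=\max_i|Q_{ii}|$.

\begin{assum}\label{A:meta}
There are numbers $T>0$, $H\ge1$, $\Th\ge1$, and $\de>0$ with the following
properties.
\begin{enumerate}[(i)]
  \item $E^x[\tau_B]\le T$ for all $x\in E$.
  \item For each $i$, there is an open set $O_i$, possibly empty and disjoint
        from $B\setminus B_i$, whose exit time $\ze_i=\tau_{O_i^c}$ satisfies
        $E^x[\ze_i]\le T$ for all $x\in E$, and
        \[
          P^x(X(\ze_i)\in\cdot)\le H\,P^y(X(\ze_i)\in\cdot),\qquad x,y\in B_i.
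        \]
  \item Each $E^{x_i}[\si_i]$ is finite, $Q$ is irreducible, and each nonzero
        rate $Q_{ij}$ is at least $e^{-\Th}/T$.
  \item Either $P_T(x,\cdot)\le e^\Th\vpi$ for all $x\in E$, or $X$ is
        reversible with respect to $\vpi$ and this inequality holds for
        $x=x_0,\ldots,x_m$.
  \item $qT_*\le\de^2$, where $T_*=H^3\Th T$.
\end{enumerate}
\end{assum}

\begin{rmk}
Condition (v) expresses metastability. It says that the time to reach $B$ is
much shorter than the time to travel between two of the $B_i$, as in
\cite{BEGK1}. The bounds in (iii) and (iv) may be very crude, since only their
logarithm enters (v).
\end{rmk}

\begin{rmk}
If $X$ is an irreducible finite Markov chain and $B_i=\{x_i\}$, then (i)--(iv)
hold automatically. Take $O_i=\emptyset$, $H=1$, any positive
$T\ge\max_xE^x[\tau_B]$, and
\[
  \Th=\max\{1,\ \log(1/\vpi_{\min}),\ \log(1/(TQ_{\min}))\},
\]
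where $\vpi_{\min}$ is the smallest stationary probability and $Q_{\min}$ is the
smallest nonzero rate of $Q$. The only hypothesis left is that $q\Th T$ be
small.
\end{rmk}

\begin{defn}\label{D:well}
A measurable set $D_i$ is a \textit{well} for $B_i$ if either
$D_i=\{h_i>1/2\}$, or $P^x(X(t)\in D_i)\ge1-\de$ for all $x\in B_i$ and
$0\le t\le T/\de$.
\end{defn}

For the rest of Section \ref{S:general}, Assumption \ref{A:meta} is in force,
$D_i$ is a well for $B_i$, and $\de\le\de_0$, where $\de_0>0$ is sufficiently
small. The number $\de_0$, the positive constants $c$ and $C$, and the constants
implicit in $O(\cdot)$ depend only on $m$. We use the intermediate time scale
$S=T_*/\de$, for which $qS\le\de$, and the normalized resolvents
\[
  G_\la=\la\int_0^\infty e^{-\la t}P_t\,dt,\qquad
  W_\la=\la(\la-Q)^{-1},\qquad W=W_{1/S}.
\]

\subsection{Estimates with small relative error}

We first show that the process forgets where it entered $B_i$, in a sense that
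is accurate even for the least likely exits.

\begin{lemma}\label{L:exit}
Fix $i$, and let $R_\la f(x)=E^x\int_0^{\si_i}e^{-\la t}f(X(t))\,dt$. There is a
probability measure $\nu_i$ such that, for $x\in B_i$, $\la\ge0$, and $|f|\le1$,
\begin{equation}\label{exit1}
  R_\la f(x)=\big(\nu_i(f)+O(H^3T(\la+q))\big)R_\la1(x).
\end{equation}
If also $\la\le c/T_*$ and $j\ne i$, then
\begin{gather}
  E^x[e^{-\la\si_i};X(\si_i)\in B_j]
    =\big(1+O(T_*(\la+q))\big)Q_{ij}R_\la1(x),\label{exit2}\\
  R_\la h_j(x)\le CT_*Q_{ij}R_\la1(x).\label{exit3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta$ be the first time, at or after $\ze_i+T$, at which $X$ is in $B$.
Then $\theta\ge T$ and $E^x[\theta]\le3T$. A hitting time $\tau$ with
$\sup_xE^x[\tau]\le T$ has $E^x[\tau^n]\le n!\,T^n$, by the Markov property.
Hence $E^x[e^{\theta/2T}]\le7$. By Jensen's inequality, for any initial
distribution and any random variable $0\le\xi\le1$,
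\begin{equation}\label{jensen}
  E[\theta\xi]\le2T\,E[\xi]\log(7/E[\xi]).
\end{equation}
The same bound holds with $\tau_B$ in place of $\theta$.

For $y\in B_i$ and $j\ne i$, let $F_j=\{\si_i\le\theta,\ X(\si_i)\in B_j\}$ and
define
\begin{gather*}
  a_j(y)=P^y(F_j),\qquad t_j(y)=E^y[\theta;F_j],\qquad a=\sum_{j\ne i}a_j,\\
  K_\la(y,\cdot)=E^y[e^{-\la\theta};\si_i>\theta,X(\theta)\in\cdot\,],\qquad
  V_\la f(y)=E^y\int_0^{\theta\wedge\si_i}e^{-\la t}f(X(t))\,dt .
\end{gather*}
Let $K$ be the Markov kernel on $B_i$ obtained from $K_0$ by placing the missing
mass $a(y)$ at $x_i$. Since $\ze_i\le\si_i$, Assumption \ref{A:meta}(ii) gives
$a_j(y)\le Ha_j(y')$ and $K(y,\cdot)\le HK(y',\cdot)$ for $y,y'\in B_i$. Thus
$K$ contracts the distance between probability measures by the factor $1-1/H$,
and it has a stationary distribution $\ka$. We have $\inf a>0$, since otherwise
$a=0$ and $\si_i=\infty$. Moreover, $1/q\le E^{x_i}[\si_i]\le3T/\inf a$, so
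$a\le3HTq\le1/2$. In particular, $T/2\le V_01\le3T$.

Write $\sum_{n\ge0}K_\la^n(x,\cdot)=N\mu$, where $\mu$ is a probability measure.
Comparing masses gives $N\mu(1-K_\la1)=1$, so $1/N\le3T(\la+Hq)$. The measure
$N(\mu K-\mu)$ is the difference between the probability measure
$N\mu(K-K_\la)$ and the point mass at $x$. Therefore, with $s=H^3T(\la+q)$,
\[
  \|\mu-\ka\|\le H\|\mu K-\mu\|\le2H/N\le6s/H .
\]
Since $\sup a_j\le H\ka(a_j)$ and $|V_\la f-V_0f|\le C\la T^2$, it follows that
\begin{equation}\label{mukappa}
  \mu(a_j)=(1+O(s))\ka(a_j),\qquad \mu(V_\la f)=\ka(V_0f)+O(sT).
\end{equation}
By the strong Markov property, $R_\la f(x)=N\mu(V_\la f)$. This proves
\eqref{exit1}, with $\nu_i(f)=\ka(V_0f)/\ka(V_01)$, when $s$ is small. Otherwise
\eqref{exit1} is trivial.

Taking $x=x_i$ and $\la=0$ in \eqref{mukappa} gives
\begin{equation}\label{Qkappa}
  Q_{ij}=(1+O(H^3Tq))\,\ka(a_j)/\ka(V_01).
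\end{equation}
Now let $\la\le c/T_*$. If $Q_{ij}=0$, then $a_j=t_j=0$. If not, then
$\mu(a_j)\ge ce^{-\Th}$. In both cases, \eqref{jensen} gives
$\mu(t_j)\le C\Th T\mu(a_j)$. The left side of \eqref{exit2} lies between
$N\mu(a_j-\la t_j)$ and $N\mu(a_j)$, so \eqref{exit2} follows from
\eqref{mukappa} and \eqref{Qkappa}. Finally, if $t<\theta\wedge\si_i$ and the
first visit to $B$ from time $t$ onward is to $B_j$, then $F_j$ occurs. Hence
$V_\la h_j\le t_j$, which gives \eqref{exit3}.
\end{proof}

\begin{lemma}\label{L:resolvent}
Let $Y$ be a Markov chain with generator $Q$. For $x\in B_i$ and $j\ne i$,
\begin{equation}\label{hit}
  E^x[\tau_{B_j}]=(1+O(\de^2))E^i[\tau^Y_j].
\end{equation}
If $q\le\la\le c/T_*$, then for all $x\in E$ and all $j$,
\begin{equation}\label{res}
  G_\la h_j(x)=(1+O(\la T_*))\sum_ih_i(x)W_\la(i,j).
\end{equation}
\end{lemma}

\begin{proof}
Start $X$ at $x\in B_i$, and let $J(t)$ be the index of the last of the sets
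$B_l$ visited by time $t$. Since $X$ is cadlag, $J$ jumps finitely often in
bounded intervals. Apply \eqref{exit2} at time zero and at each jump time of
$J$. This shows that $J$ satisfies the hypothesis of Lemma \ref{L:forest}(b),
with $R=Q$ and $\ka=1+O(T_*(\la+q))$. When $\la=0$, the required finiteness
holds because, by \eqref{exit2}, the mean holding times of $J$ are bounded and
its jump probabilities are comparable to those of $Y$. Taking $\la=0$ and
stopping at $j$ gives \eqref{hit}.

Now let $\la\ge q$, and let $\eta$ be an independent exponential time of rate
$\la$. The same lemma gives $P^x(J(\eta)=l)=(1+O(\la T_*))W_\la(i,l)$. By
\eqref{exit3},
\[
  E^x[h_j(X(\eta));J(\eta)=l]\le CT_*W_\la(i,l)Q_{lj},\qquad l\ne j .
\]
The identity $W_\la(\la-Q)=\la I$ implies
$\sum_{l\ne j}W_\la(i,l)Q_{lj}\le2\la W_\la(i,j)$. Since $\sum_lh_l=1$, we also
have $E^x[1-h_j(X(\eta));J(\eta)=j]\le CT_*qW_\la(i,j)$. Together these prove
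\eqref{res} for $x\in B$.

For general $x$, define $\iota$ by $X(\tau_B)\in B_\iota$, and put
$\xi=W_\la(\iota,j)$. Then
\[
  G_\la h_j(x)=E^x\big[(1-e^{-\la\tau_B})1_{\{\iota=j\}}
     +e^{-\la\tau_B}G_\la h_j(X(\tau_B))\big].
\]
Since $W_\la(j,j)\ge1/2$, we have $1_{\{\iota=j\}}\le2\xi$. The last expression
is therefore $(1+O(\la T_*))E^x[\xi]+O(\la)E^x[\tau_B\xi]$. Following a path of
at most $m$ steps shows that every entry of $W_\la$ is at least $ce^{-m\Th}$. So
\eqref{jensen} gives $E^x[\tau_B\xi]\le C\Th TE^x[\xi]$, and \eqref{res}
follows.
\end{proof}

\subsection{Spectral properties of the process}

Let $k_0=4^{m+3}(m+1)$, and assume $k_0\de\le1$. Put $\om_{ii}=1$, and for
$i\ne j$ let
\[
  \om_{ij}=\max\prod_{l=1}^n\big(k_0S\,Q_{i_{l-1}i_l}\big),
\]
the maximum being over paths $i=i_0,\ldots,i_n=j$ with distinct consecutive
states. Each factor is at most $k_0\de\le1$, so a self-avoiding path attains the
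maximum, and $\om_{ij}\om_{jl}\le\om_{il}$ for all $i,j,l$. It follows that
\[
  \|M\|_\om=\max_i\sum_j|M_{ij}|/\om_{ij}
\]
is a submultiplicative matrix norm with $\|I\|_\om=1$. Directly from the
definitions,
\begin{equation}\label{om1}
  \|SQ\|_\om\le4^{-m-3},\qquad e^{-m\Th}\le\om_{ij}\le k_0\de\quad(i\ne j).
\end{equation}
By requiring the chain to follow a maximizing path, we also get
\begin{equation}\label{om2}
  W(i,j)\ge c\,\om_{ij},\qquad (e^{tQ})_{ij}\ge c\,\om_{ij}\quad(S\le t\le2S).
\end{equation}

\begin{prop}\label{P:slow}
There are probability measures $\ga_0,\ldots,\ga_m$, each bounded above and
below by positive multiples of $\vpi$, and a real matrix $L$ with $L\one=0$,
such that
\begin{equation}\label{slow}
  \ga_iP_t=\sum_j(e^{tL})_{ij}\ga_j\quad(t\ge0),\qquad
  \ga_i(D_i)\ge1-C\de,\qquad S\|L-Q\|_\om\le C\de .
\end{equation}
The matrix $e^{tL}$ is stochastic for every $t\ge S$.
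\end{prop}

\begin{proof}
We first find the invariant space. Let $\la_1=c_1/(H^3T)$, where $c_1$ is a
small constant, and let $G=G_{\la_1}$ act on complex measures. For small $\de$
we have $\la_1\ge1/S$, so \eqref{exit2} with $\la=1/S$ gives
$E^x[e^{-\la_1\si_i}]\le C\de$ on $B_i$. Using \eqref{exit1} and stopping at
$\tau_B$, we obtain
\[
  \Big\|G(x,\cdot)-\sum_ih_i(x)\nu_i\Big\|\le C(c_1+\de),\qquad x\in E.
\]
By \eqref{exit1} and \eqref{exit3} with $\la=0$, the matrix $(\nu_i(h_j))$ is
$I+O(\de^2)$. Hence $G$ is within $C(c_1+\de)$ of a projection $\Pi_0$ of rank
$m+1$ and norm at most 2. Fix $c_1$ so small that the resolvent of $G$ is
bounded by a constant outside the discs $|z|<1/4$ and $|z-1|<1/4$, and the Riesz
projection $\Pi$ for the second disc satisfies $\|\Pi-\Pi_0\|<1$. Then $\Pi$ has
rank $m+1$, and
\begin{equation}\label{gap}
  \|G^n(I-\Pi)\|\le C4^{-n}.
\end{equation}
The operator $\Pi$ is real and fixes $\vpi$. By \eqref{gap}, it preserves total
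mass. By Runge's theorem it is a norm limit of polynomials in $G$, so it
commutes with $P_t$. Its range is contained in the range of $G$, on which
$t\mapsto\mu P_t$ is norm continuous.

Next we find probability measures in the range of $\Pi$. Let
$\mu_i=P_T(x_i,\cdot)$. We claim that
\begin{equation}\label{dom}
  |\mu_iG^n(I-\Pi)|\le C4^{-n}e^\Th\vpi .
\end{equation}
In the first case of Assumption \ref{A:meta}(iv), this follows from \eqref{gap}
by applying $P_T$ last. In the reversible case, write $\mu_i=f\vpi$ with
$0\le f\le e^\Th$. By symmetry, the value of $\mu_iG^n(I-\Pi)$ on a set $\Ga$ is
the integral of $f$ against $(1_\Ga\vpi)G^n(I-\Pi)$, and \eqref{gap} again gives
\eqref{dom}.

Let $\eta=e^{-(m+1)\Th}$. Since $\de\ge qT\ge e^{-\Th}$, we have
$\eta\le\de\om_{ij}$ for all $i,j$. Choose $1\le n\le C\Th$ so that the right
side of \eqref{dom} is at most $\eta\vpi/2$, and define
\[
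  \ga_i=(1+\eta)^{-1}(\mu_iG^n\Pi+\eta\vpi).
\]
This is a probability measure in the range of $\Pi$. It lies between
$\eta\vpi/4$ and $2e^\Th\vpi$, and $\|\ga_i-\mu_iG^n\|\le C\eta$.

The measure $\mu_iG^n$ is the law under $P^{x_i}$ of $X(\ze)$, where $\ze-T$ is
an independent sum of $n$ exponential times of rate $\la_1$. Let
$\la_2=c_2/T_*$, with $c_2$ so small that $\la_2\le\la_1/(2n)$ and the relative
error in \eqref{res} at $\la_2$ is at most $1/2$. Then $E[e^{\la_2\ze}]\le C$
and $h_j\le4G_{\la_2}h_j$. Also,
$P_tG_{\la_2}h_j\le e^{\la_2t}G_{\la_2}h_j$. For $j\ne i$, it follows that
\[
  \mu_iG^n(h_j)\le CG_{\la_2}h_j(x_i)\le CW_{\la_2}(i,j)\le C\de\,\om_{ij},
\]
where the last step uses $\|W_{\la_2}-I\|_\om\le1/(\la_2S)$, a consequence of
\eqref{om1}. The stochastic matrix $M=(\ga_i(h_j))$ therefore satisfies
$\|M-I\|_\om\le C\de$. In particular, the $\ga_i$ form a basis for the range of
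$\Pi$. This defines $L$, and $L\one=0$ by conservation of mass.

We now estimate $L$. In this basis, $G_{1/S}$ acts as $U=(I-SL)^{-1}$.
Integrating \eqref{res}, with $\la=1/S$, against the positive measure $\ga_i$
gives
\[
  (UM)_{ij}=(1+O(\de))(MW)_{ij}.
\]
Since $\|W\|_\om\le2$ and $\|W^{-1}\|_\om\le2$, this implies
$\|U-W\|_\om\le C\de$, and then
$S\|L-Q\|_\om=\|U^{-1}-W^{-1}\|_\om\le C\de$.

For $S\le t\le2S$, we get $\|e^{tL}-e^{tQ}\|_\om\le C\de$. By \eqref{om2}, the
entries of $e^{tL}$ are positive. Every $t\ge S$ is a sum of such times.

It remains to bound $\ga_i(D_i)$. We know that $\ga_i(h_i)\ge1-C\de$, which
settles the case $D_i=\{h_i>1/2\}$. In the other case, take $t=T/\de\le S$.
Stopping at $\tau_B$ gives $\ga_iP_t(D_i)\ge\ga_i(h_i)-2\de$, while by
\eqref{om1},
\[
  \|\ga_iP_t-\ga_i\|\le t\sum_j|L_{ij}|\le2t\sum_{j\ne i}|L_{ij}|
  \le2t\|L\|_\om k_0\de\le C\de .\qedhere
\]
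\end{proof}

\subsection{Construction of the coupling}

If $L$ were a generator, \eqref{slow} would be the intertwining we want. The
next lemma replaces $L$ by a generator on $E_0^2$. In a state $(a,i)$, the
second coordinate is the current well. The first records the well that was
occupied when a clock of rate approximately $1/S$ last rang.

\begin{lemma}\label{L:lift}
There are a generator $\wh Q$ on $E_0^2$ and a stochastic matrix $\La$ from
$E_0^2$ to $E_0$ such that
\[
  \wh Q\La=\La L,\qquad \La((a,i),j)=(1+O(\de))W(i,j).
\]
From each state $(a,i)$, the second coordinate jumps to $j\ne i$ at rate
$(1+O(\de))Q_{ij}$.
\end{lemma}

\begin{proof}
Choose the unit of time so that $S=1$. Then $\|Q\|_\om$ and $\|L\|_\om$ are at
most $\ell=4^{-m-2}$. For $w\in\bR^{m+1}$, let
\[
  N=\int_0^\infty e^{-t}e^{tQ}\diag(w)\,e^{-tL}\,dt .
\]
Integrating the derivative of the integrand shows that
\begin{equation}\label{sylv}
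  NL=QN+\diag(w)-N .
\end{equation}

Fix $a\in E_0$. We will choose $w$ so that row $a$ of $N$ is the coordinate
vector $e_a$. We have $N_{aj}=\sum_lw_lW(a,l)M_{lj}$, where now
\[
  M_{lj}=\int_0^\infty(e^{-tL})_{lj}\,\be_l(dt),\qquad
  \be_l(dt)=\frac{e^{-t}(e^{tQ})_{al}}{W(a,l)}\,dt .
\]
Each $\be_l$ is a probability measure, and $\int e^{t/2}\be_l(dt)\le4^{m+1}$ by
Lemma \ref{L:forest}(a). Since $e^{t\ell}-1\le2\ell e^{t/2}$, an estimate of
each row gives $\|M-I\|_\om\le1/2$. Let $M^0$ be defined in the same way, with
$Q$ in place of $L$. Then $\|M^0-I\|_\om\le1/2$ as well, and
\[
  \|M-M^0\|_\om\le\|L-Q\|_\om\max_l\int te^{t\ell}\,\be_l(dt)\le C\de .
\]
If $L$ is replaced by $Q$ and $w=\one$, then $N=I$. This shows that
$W(a,l)=((M^0)^{-1})_{al}$. We now set
\[
  w_l=(M^{-1})_{al}/W(a,l).
\]
Row $a$ of $N$ is then $e_a$, and by \eqref{om2},
$|w_l-1|\le C\de\om_{al}/W(a,l)\le C\de$. Consequently $\|N-I\|_\om\le C\de$.
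The vector $g=N\one$ satisfies $g_i=1+O(\de)$ and $g_a=1$. By \eqref{sylv}, it
also satisfies $Qg+w=g$.

Denote these objects by $w^a$, $N^a$, and $g^a$. Let $\wh Q$ have the
transitions
\[
  (a,i)\to(a,j)\ \text{ at rate }\ Q_{ij}\,g^a_j/g^a_i,\qquad
  (a,i)\to(i,i)\ \text{ at rate }\ w^a_i/g^a_i .
\]
The second has no effect when $a=i$. Let $v(a,i)$ be row $i$ of $N^a$, divided
by $g_i^a$. Then $v(i,i)=e_i$, and
\begin{align*}
  g_i^a\,(\wh Qv)(a,i)
  &=\sum_{j\ne i}Q_{ij}g^a_j\big(v(a,j)-v(a,i)\big)+w^a_i\big(e_i-v(a,i)\big)\\
  &=e_i\big(QN^a+\diag(w^a)\big)-(Qg^a+w^a)_i\,v(a,i)=e_iN^aL .
\end{align*}
That is, $\wh Qv=vL$.

The rows of $v$ sum to one, but may have negative entries. Put $\La=vU$, where
$U=(I-L)^{-1}$. Since $U$ commutes with $L$ and $U\one=\one$, we have
$\wh Q\La=\La L$ and $\La\one=\one$. Finally,
$\|\diag(g^a)^{-1}N^aU-W\|_\om\le C\de$. By \eqref{om2}, this gives
$\La((a,i),j)=(1+O(\de))W(i,j)>0$.
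\end{proof}

To pass from an intertwining to a coupling, we use the jump rates of
\cite{KS1}. We include a direct proof, since we have not assumed the hypotheses
of the Markov mapping theorem used there.

\begin{lemma}\label{L:couple}
Suppose \eqref{inter} holds and $\al(z,dx)=\al_z(x)\vpi(dx)$, where each $\al_z$
is bounded above and below by positive constants. Given $X$, let $Z$ jump from
$z$ to $z'$ at rate $r_{zz'}(X(t))$, where $r_{zz'}=R_{zz'}\al_{z'}/\al_z$.
Assume that, given $Z(0)$, the process $X$ starts from $\al(Z(0),\cdot)$. Then
$(X,Z)$ is Markov, $X$ is Markov with transition function $P_t$ in the joint
filtration, $Z$ is a Markov chain with generator $R$, and
\[
  P(X(t)\in\Ga\mid\mathcal F^Z_t)=\al(Z(t),\Ga).
\]
\end{lemma}

\begin{proof}
The rates are bounded, so $Z$ can be built from $X$ and independent Poisson
processes. This gives the first two assertions. Let
$r_z=\sum_{z'\ne z}r_{zz'}$. Given $Z(0)=z$, let $\mu_t$ be the distribution of
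$X(t)$ on the event that $Z$ has not yet jumped. Then
\[
  \mu_t=\al(z,\cdot)P_t-\int_0^t(r_z\mu_s)P_{t-s}\,ds,
\]
and by Gronwall's inequality this equation has only one bounded solution. Now
\begin{equation}\label{jumplaw}
  r_{zz'}(x)\al(z,dx)=R_{zz'}\al(z',dx).
\end{equation}
Hence, by \eqref{inter} and the decomposition of $e^{tR}$ at the first jump,
$e^{tR_{zz}}\al(z,\cdot)$ is a solution, so it equals $\mu_t$. Using
\eqref{jumplaw} again, the probability that the first jump occurs in $dt$, leads
to $z'$, and finds $X$ in $dx$ is $e^{tR_{zz}}R_{zz'}\,dt\,\al(z',dx)$.
Induction on the number of jumps before time $t$ completes the proof.
\end{proof}

\begin{thm}\label{T:Z}
Suppose Assumption \ref{A:meta} holds with $\de\le\de_0(m)$. Then there are a
generator $\wh Q$ on $E_0^2$ and probability measures $\al(z,\cdot)$,
$z\in E_0^2$, with the following properties.
\begin{enumerate}[(a)]
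  \item The intertwining \eqref{inter} holds with $R=\wh Q$. For any
        distribution of $Z(0)$, the process $X$ can be coupled as in Lemma
        \ref{L:couple} to a Markov chain $Z=(Z_1,Z_2)$ with generator $\wh Q$.
  \item We have $\al((a,i),D_i)\ge1-C\de$. Thus, for every $t\ge0$, almost
        surely,
        \[
          P(X(t)\in D_{Z_2(t)}\mid\mathcal F_t^Z)\ge1-C\de .
        \]
  \item From $(a,i)$, the coordinate $Z_2$ jumps to $j\ne i$ at rate
        $(1+O(\de))Q_{ij}$, and its mean time to reach $j$ is
        $(1+O(\de))E^{x_i}[\tau_{B_j}]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\al(z,\cdot)=\sum_j\La(z,j)\ga_j$. Since
$\La e^{tL}=e^{t\wh Q}\La$, part (a) follows from \eqref{slow} and Lemma
\ref{L:couple}. Part (b) follows from $W(i,i)\ge1-\de$ and
$\ga_i(D_i)\ge1-C\de$. Part (c) follows from Lemma \ref{L:lift}, Lemma
\ref{L:forest}(b), and \eqref{hit}.
\end{proof}

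\subsection{The chain on the wells}

The coordinate $Z_2$ need not be Markov, because its rates depend slightly on
$Z_1$. We now attach to $Z$ a chain $Y$ whose generator is exactly $Q$.

\begin{defn}\label{D:YZ}
Let $(Y,Z)$ be the following Markov chain on $E_0\times E_0^2$. While
$Y\ne Z_2$, the components $Y$ and $Z$ move independently, with generators $Q$
and $\wh Q$. While $Y=i$ and $Z=(a,i)$, the transitions $i\to j$ and
$(a,i)\to(a,j)$ occur together at the smaller of their two rates, and the one
with the larger rate also occurs alone at the difference of the rates. The
transitions of $Z_1$ are unchanged.
\end{defn}

In the filtration of $(Y,Z)$, both $Y$ and $Z$ are Markov chains, with
generators $Q$ and $\wh Q$. A rare separation of $Y$ and $Z_2$ may last for a
very long time, and may leave them in states of very different stationary mass.
The next lemma shows that these effects do not accumulate.

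\begin{lemma}\label{L:agree}
If $Y(0)=Z_2(0)$, then for all $t\ge0$ and $j\in E_0$,
\[
  P(Y(t)\ne Z_2(t))\le C\de,\qquad
  P(Y(t)=j,\ Z_2(t)\ne j)\le C\Th\de\,P(Y(t)=j).
\]
\end{lemma}

\begin{proof}
We may assume $Y(0)=i$ and $Z(0)=(a,i)$. Write $p_t=e^{tQ}$ and
$u_j(t)=P(Y(t)=j,\ Z_2(t)\ne j)$. We first show that, for every $\la>0$,
\begin{equation}\label{laplace}
  \la\int_0^\infty e^{-\la t}u_j(t)\,dt\le C\de\,W_\la(i,j).
\end{equation}
From $(x,x)$, the pair $(Y,Z_2)$ moves to $(x,y)$ or $(y,x)$ at rate at most
$C\de Q_{xy}$. The expected number of such separations, discounted at rate
$\la$, is therefore at most $C\de Q_{xy}W_\la(i,x)/\la$.

Consider the expected discounted time spent with $Y=j$ between such a separation
and the next meeting. By Lemma \ref{L:forest}(b), it is at most $C$ times the
same quantity for two independent chains with generator $Q$. Modify each of
these chains by restarting it at $i$ at rate $\la/2$. The modified chain has
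stationary distribution $W_{\la/2}(i,\cdot)$, and the first restart of the pair
occurs at rate $\la$. Lemma \ref{L:meet} now bounds the quantity in question by
\[
  \frac{C\,W_{\la/2}(i,j)}{W_{\la/2}(i,x)\,Q_{xy}} .
\]
By Lemma \ref{L:forest}(a), the entries of $W_{\la/2}$ and $W_\la$ are
comparable. Multiplying the two bounds and summing over $x$ and $y$ gives
\eqref{laplace}.

Lemma \ref{L:time}(a), applied to $(Y,Z)$, gives $u_j(s)\le Cu_j(s')$ for
$s/2\le s'\le s$. Hence \eqref{laplace} with $\la=1/s$ yields
\begin{equation}\label{fixed}
  u_j(s)\le C\de\,W_{1/s}(i,j),\qquad s>0 .
\end{equation}
Summing over $j$ proves the first assertion.

For the second, let $n\ge2$ and $s=t/n$. If $Y$ and $Z_2$ differ at time $t$,
then for some $l<n$ they agree at time $ls$ and differ at time $(l+1)s$. By
\eqref{fixed} and the Markov property,
\[
  u_j(t)\le C\de\sum_{l<n}\big(p_{ls}W_{1/s}\,p_{t-(l+1)s}\big)(i,j)
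  =Cn\de\int_0^\infty e^{-v}p_{t-s+vs}(i,j)\,dv .
\]
By Lemma \ref{L:time}(a), this is at most $Cn\de\,p_{t-s}(i,j)$. If $t\le1/q$,
then $p_{t-s}(i,j)\le e\,p_t(i,j)$, since the chain may remain at $j$, and we
take $n=2$. If $t>1/q$, then $p_t(i,j)\ge\min_lp_{1/q}(l,j)\ge ce^{-m\Th}$. In
this case, Lemma \ref{L:time}(b) gives $p_{t-s}(i,j)\le Cp_t(i,j)$ for a
suitable $n\le C\Th$.
\end{proof}

\begin{thm}\label{T:Y}
Suppose Assumption \ref{A:meta} holds with $\de\le\de_0(m)$, and let $p$ be a
probability distribution on $E_0$. Then there is a cadlag Markov process
$(X,Y,Z)$ on $E\times E_0\times E_0^2$ with the following properties.
\begin{enumerate}[(a)]
  \item In the joint filtration, $X$ is Markov with transition function $P_t$.
        The marginal process $Y$ is a Markov chain with generator $Q$ and
        initial distribution $p$.
  \item The pair $(Y,Z)$ is a Markov chain and, with $\al$ as in Theorem
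        \ref{T:Z},
        \[
          P(X(t)\in\Ga\mid\mathcal F_t^{Y,Z})=\al(Z(t),\Ga).
        \]
  \item For all $t\ge0$, and all $j$ with $P(Y(t)=j)>0$,
        \[
          P(X(t)\in D_{Y(t)})\ge1-C\de,\qquad
          P(X(t)\in D_j\mid Y(t)=j)\ge1-C\Th\de .
        \]
  \item For all $i\ne j$, we have
        $E^i[\tau_j^Y]=(1+O(\de^2))E^{x_i}[\tau^X_{B_j}]$.
\end{enumerate}
\end{thm}

\begin{proof}
On functions of $z$ alone, the generator in Definition \ref{D:YZ} agrees with
$\wh Q$. It therefore satisfies \eqref{inter} with the measures
$\al((y,z),\cdot)=\al(z,\cdot)$. Apply Lemma \ref{L:couple}, giving $Y(0)$ the
distribution $p$ and taking $Z(0)=(Y(0),Y(0))$. This proves (a) and (b). Part
(c) follows from (b), Theorem \ref{T:Z}(b), and Lemma \ref{L:agree}. Part (d) is
\eqref{hit}.
\end{proof}

\begin{rmk}
Given observations of $Y$ alone, $X(t)$ has the conditional distribution
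$\sum_zP(Z(t)=z\mid\mathcal F^Y_t)\al(z,\cdot)$. Computing it is a filtering
problem for a finite Markov chain.
\end{rmk}

\section{Small-noise diffusions}\label{S:diff}

\subsection{Assumptions on the drift}\label{S:drift}

We return to the diffusion $X=X_\ep$ with generator \eqref{gen}. Let $V(x,y)$ be
the quasipotential of \cite{FW}, that is, the infimum of
$\frac14\int|\phi'-b(\phi)|^2\,dt$ over paths $\phi$ from $x$ to $y$ of any
duration.

\begin{assum}\label{A:drift}
The sets $\cK_0,\ldots,\cK_m$, where $m\ge1$, are disjoint, compact, and
asymptotically stable for the flow of $b$, and $x_j\in\cK_j$. One of the
following holds.
\begin{enumerate}[(i)]
  \item $E=\bR^d$ and $b=-\nab F$, where $F\in C^3$ and $e^{-F}$ is integrable.
        The local minima of $F$ are $x_0,\ldots,x_m$, and $\cK_j=\{x_j\}$. As
        $|x|\to\infty$, we have $F\to\infty$, $\De F=o(|\nab F|^2)$, and
        $F^\be=O(|\nab F|^2)$ for some $\be>1$.
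  \item $E$ is a compact, connected Riemannian manifold without boundary,
        $b\in C^1$, and $\min_jV(x,x_j)=0$ for all $x\in E$.
\end{enumerate}
\end{assum}

\begin{rmk}
The growth conditions in (i) follow from those of \cite[Section 3.1]{KS1}. In
the notation used there, for large $|x|$ one has $|\nab F|^2\ge c|x|^{a_1}$,
$|\De F|\le C|x|^{a_2/2}$, and $c|x|^{a_1/2+1}\le F\le C|x|^{a_2/2+1}$, where
$a_2/2+1<a_1$. Since $V$ is continuous, the condition on $V$ in (ii) holds
whenever the basins have dense union and each $\cK_j$ is the $\om$-limit set of
some orbit. This allows fixed points, limit cycles, and transitive chaotic
attractors.
\end{rmk}

Fix disjoint neighborhoods $D_j$ of the $\cK_j$, for example their basins. Let
$B_j$ be the closed ball of radius $\rho$ about $x_j$, and let $O_j$ be the open
ball of radius $2\rho$. Constants in this section may depend on $E$, $b$, and
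the $D_j$, but not on $\ep$.

\begin{lemma}\label{L:verify}
There are $c_0,C_1>0$ such that the following holds for each sufficiently small
$\rho$, once $\ep$ is small enough. Assumption \ref{A:meta}(i)--(iv) is
satisfied with $T=H=e^{C_1\rho/\ep}$ and $\Th=C(\rho)/\ep$, and
\begin{equation}\label{stable}
  P^x(X(s)\notin D_j\text{ for some }s\le t)\le(1+t)e^{-c_0/\ep},
  \qquad x\in B_j,\ t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By asymptotic stability, $\cK_j$ has a compact neighborhood $U_j$ whose forward
orbit stays in a compact subset of the interior of $D_j$, and which the flow
maps into the interior of $U_j$ at some time $t_0\ge1$. The probability of a
deviation of fixed size from the flow during $[0,t_0]$ is exponentially small,
uniformly on $U_j$. Iterating gives \eqref{stable} for $x\in U_j$. We take
$\rho$ so small that $O_j\subset U_j$.

In case (ii), let $\cC=E$. In case (i), let $\cC$ be a large closed ball
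containing every $U_j$. Outside $\cC$, the bounded function $f=-F^{1-\be}$
satisfies $Af\le-c$ for all $\ep\le1$. In both cases, for small $\ep$,
\begin{equation}\label{return}
  \sup_xE^x[\tau_\cC]\le C,\qquad\vpi(\cC)\ge1/2 .
\end{equation}

Rescale space and time by $\ep$ in local coordinates near $\cC$. The equations
$Au=0$ and $\partial_tu=Au$ become uniformly elliptic and uniformly parabolic,
with bounded coefficients. Harnack's inequality \cite{KrS} thus holds on balls
of radius $\ep$, with a constant independent of $\ep$. A chain of $O(\rho/\ep)$
such balls gives the inequality in Assumption \ref{A:meta}(ii), with
$H=e^{C_1\rho/\ep}$. If $y_1$ is a coordinate function on $O_j$ and $\ka$ is a
large constant, then $Ae^{\ka y_1/\ep}\ge e^{\ka y_1/\ep}$. By Dynkin's formula,
$E^x[\ze_j]\le e^{C_1\rho/\ep}$, after increasing $C_1$. A chain of $O(1/\ep)$
parabolic cylinders gives $P_1(x,\cdot)\le e^{C/\ep}P_2(y,\cdot)$ for
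$x,y\in\cC$. Integrating in $y$ and using stationarity, we obtain
\begin{equation}\label{density}
  P_t(x,\cdot)\le e^{C/\ep}\vpi,\qquad x\in\cC,\ t\ge1 .
\end{equation}
Since $X$ is reversible in case (i), this proves Assumption \ref{A:meta}(iv).

By the large deviation lower bound \cite{FW}, the probability of following a
given smooth path to within a fixed distance is at least $e^{-C/\ep}$. With
\eqref{return}, this gives $E^{x_i}[\si_i]\le e^{C/\ep}$. It also gives
$P^{x_i}(X(\si_i)\in B_j)\ge e^{-C/\ep}$ if some path joins $B_i$ to $B_j$
without meeting the other balls. If there is no such path, this probability is
zero. Since $E$ is connected, Assumption \ref{A:meta}(iii) follows.

For Assumption \ref{A:meta}(i), we show that $\sup_xE^x[\tau_B]\le e^{o(1/\ep)}$.
Fix $\eta>0$. In case (ii), every point is joined to some $x_j$ by a path of
action less than $\eta$. By compactness and the large deviation lower bound,
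there is $t_1$ such that $\inf_xP^x(\tau_B\le t_1)\ge e^{-2\eta/\ep}$ for small
$\ep$. This gives the bound.

In case (i), let $f\in C_c^\infty(\bR^d\setminus B)$ and
$\cE(f)=\ep\int|\nab f|^2\,d\vpi$. For $x\in\cC$, the component of
$\{F<F(x)+\eta\}$ containing $x$ is bounded, so it contains some $x_j$. Join $x$
to $x_j$ by a smooth path in this component, and integrate $\nab f$ along its
small translates. This bounds the Lebesgue integral of $f^2$ over a small ball
about $x$, on which we may assume $F>F(x)-\eta$, by a constant times the
Lebesgue integral of $|\nab f|^2$ over the component. Covering $\cC$ by finitely
many such balls gives $\int_\cC f^2\,d\vpi\le e^{3\eta/\ep}\cE(f)$ for small
$\ep$. Integration by parts gives
\[
  \cE(f)\ge\int\Big(\frac{|\nab F|^2}{4\ep}-\frac{\De F}2\Big)f^2\,d\vpi
  \ge\int(1-C1_\cC)f^2\,d\vpi .
\]
Hence $\vpi(f^2)\le e^{4\eta/\ep}\cE(f)$, and so
$P^\vpi(\tau_B>t)\le\exp(-te^{-4\eta/\ep})$. By \eqref{density}, we have
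$P^x(\tau_B>1+e^{5\eta/\ep})\le1/2$ for $x\in\cC$. Together with
\eqref{return}, this completes the proof.
\end{proof}

\subsection{The coupled process}

\begin{thm}\label{T:diff}
Suppose Assumption \ref{A:drift} holds. There are $\rho_0,C_0>0$ such that, for
each $\rho\le\rho_0$ and all sufficiently small $\ep$, the following is true.
For every distribution $p$ on $E_0$, there is a Markov process
$(X_\ep,Y_\ep,Z_\ep)$ on $E\times E_0\times E_0^2$ in whose filtration $X_\ep$
is the diffusion \eqref{gen}, and for which $Y_\ep$ is the Freidlin--Wentzell
chain \eqref{Qdef} with initial distribution $p$. It satisfies
\[
  P(X_\ep(t)\in D_j\mid Y_\ep(t)=j)\ge1-e^{-\rho/2\ep},\qquad
  \bigg|\frac{E^i[\tau_j^{Y_\ep}]}{E^{x_i}[\tau^{X_\ep}_{B_j}]}-1\bigg|
  \le e^{-\rho/\ep},
\]
for all $j$, all $i\ne j$, and all $t\ge0$ for which the conditional probability
is defined. The pair $(Y_\ep,Z_\ep)$ is a Markov chain, and
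\[
  P(X_\ep(t)\in\Ga\mid\mathcal F_t^{Y_\ep,Z_\ep})=\al(Z_\ep(t),\Ga),\qquad
  \al((a,i),D_i)\ge1-e^{-\rho/2\ep}.
\]
Moreover, there are probability measures $\ga_0,\ldots,\ga_m$ with
$\ga_i(D_i)\ge1-e^{-\rho/2\ep}$ such that each $\ga_iP_t$ is a convex
combination of $\ga_0,\ldots,\ga_m$ for every $t\ge e^{C_0\rho/\ep}$.
\end{thm}

\begin{proof}
Take $\de=e^{-\rho/\ep}$, where $(5C_1+2)\rho\le c_0$. By \eqref{stable},
$q\le5e^{-c_0/\ep}$. Since $T_*=\Th e^{4C_1\rho/\ep}$, Assumption
\ref{A:meta}(v) holds for small $\ep$. By \eqref{stable} again, $D_j$ is a well
for $B_j$. For small $\ep$ we also have $C\Th\de\le e^{-\rho/2\ep}$ and
$S\le e^{(5C_1+1)\rho/\ep}$. The result now follows from Lemma \ref{L:verify},
Proposition \ref{P:slow}, and Theorems \ref{T:Z} and \ref{T:Y}.
\end{proof}

\subsection{An example with three wells}\label{S:example}

Let $F$ be smooth on $\bR$, with $F(x+1)=F(x)-u$. Suppose its only critical
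points in $[0,1)$ are a nondegenerate minimum at 0 and a nondegenerate maximum
of height $F(0)+v$, where $0<v<u$. The drift $b=-F'$ on $E=\bR/3\bZ$ satisfies
Assumption \ref{A:drift}(ii), with $x_j=j$ for $j=0,1,2$.

\begin{prop}\label{P:example}
For this diffusion, with $\rho$ small and fixed, there is no sequence $\ep\to0$
along which \eqref{inter} has a solution on three states with $\al(j,B_j)\to1$
for $j=0,1,2$.
\end{prop}

\begin{proof}
We first locate the small eigenvalues of $A$, using Floquet theory (see
\cite{Ea}). Let $M(z)$ be the monodromy matrix of $Af=zf$ over $[0,1]$. Its
determinant is $\be=e^{-u/\ep}$, and $\tr M(0)=1+\be$. The substitution
$f=e^{F/2\ep}\psi$ turns $-A$ into the nonnegative periodic operator
$-\ep\partial^2+(F')^2/4\ep-F''/2$. Let $0<\theta_1<\theta_2<\cdots$ be its
eigenvalues under the condition $\psi(x+1)=\sqrt{-1}\,\psi(x)$. The function
$\tr M$ is entire of order $1/2$, and its zeros are the $-\theta_n$, all simple.
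Thus
\[
  \tr M(z)=(1+\be)\prod_n(1+z/\theta_n).
\]
For $z>0$, one eigenvalue of $M(z)$ is $1/E^0[e^{-z\tau_1}]$, computed for the
diffusion on the line. Differentiating at $z=0$ gives
\[
  \frac{1+\be}{1-\be}\sum_n\frac1{\theta_n}=E^0[\tau_1]
  =\frac1\ep\int_0^1\!\int_{-\infty}^xe^{(F(x)-F(y))/\ep}\,dy\,dx
  =e^{(v+o(1))/\ep}.
\]
The Dirichlet eigenvalues $\mu_n$ on $(0,1)$ satisfy
$\theta_n\le\mu_n\le\theta_{n+1}$ and $\mu_2\le C/\ep$. Since $F$ is unimodal on
$[0,1]$, the formula for the Dirichlet Green's function gives
\[
  \sum_n\frac1{\mu_n}\le\frac1\ep\int_0^1e^{-F(x)/\ep}
  \min\Big\{\int_0^xe^{F/\ep},\int_x^1e^{F/\ep}\Big\}\,dx\le\frac1\ep .
\]
Hence $s=\sum_{n\ge2}1/\theta_n$ lies between $c\ep$ and $1/\ep$. It follows
that $\ka=s\theta_1=e^{-(v+o(1))/\ep}$. Since $u>v$, we have $\be=o(\ka)$.

If $z$ is an eigenvalue of $A$ on $E$, then $\tr M(z)=\chi+\be/\chi$ for a cube
root of unity $\chi$. Suppose $|z|\le\ep^2$. Then $\ze=z/\theta_1$ is bounded,
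and
\[
  (1+\ze)\big(1+\ka\ze+O(\ka^2|\ze|^2)\big)=\frac{\chi+\be/\chi}{1+\be}.
\]
If $\chi=1$, this forces $z=0$. If $\chi\ne1$, it gives
$\ze=(\chi-1)(1-\ka\chi+o(\ka))$, so that $|\arg z|<5\pi/6$.

On the other hand, every nonzero eigenvalue $z$ of a $3\times3$ generator $R$
has $|\arg z|\ge5\pi/6$ (see \cite{DD}). Indeed, if $z$ is not real, then
\[
  |z|^2=\sum_{i<j}(R_{ii}R_{jj}-R_{ij}R_{ji})\le\tfrac13(\tr R)^2
  =\tfrac43(\operatorname{Re}z)^2 .
\]

Now suppose a sequence as in the statement exists. By \eqref{stable} and
\eqref{inter}, $e^{tR}\to I$ uniformly for $t\le\ep^{-2}$. Thus, for small
$\ep$, the eigenvalues of $R$ have modulus at most $\ep^2$. The measures
$\al(j,\cdot)$ are linearly independent, so these are eigenvalues of the adjoint
of $A$, and hence of $A$. They are not all zero, since otherwise $R=0$ and $X$
would have three stationary distributions. This is a contradiction.
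\end{proof}

\appendix
\section{Appendix}

In this appendix, $R$ is the generator of a Markov chain with $k\ge2$ states,
$p_t=e^{tR}$, and the positive constants $c$ and $C$ depend only on $k$.

\subsection{Perturbation of the rates}

Let $\Ga$ be a set of states and let $\la\ge0$. If $\la=0$, assume that $\Ga$ is
accessible from every state. For $i,x\notin\Ga$, let
\[
  g(i,x)=E^i\int_0^{\tau_\Ga}e^{-\la t}1_{\{Y(t)=x\}}\,dt,
\]
where $Y$ has generator $R$.

\begin{lemma}\label{L:forest}
Let $\ka\ge1$.
\begin{enumerate}[(a)]
  \item If $\la$ and each of the rates $R_{xy}$ are multiplied by factors in
        $[\ka^{-1},\ka]$, then $g(i,x)$ is multiplied by a factor in
        $[\ka^{-2k},\ka^{2k}]$.
  \item Let $J$ be any step process on these states, started at $i$ and stopped
        on reaching $\Ga$. For $x\notin\Ga$, let $o_x$ be its expected time at
        $x$, and $n_{xy}$ its expected number of jumps from $x$ to $y$, both
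        discounted at rate $\la$. If each $o_x$ is finite and
        $\ka^{-1}o_xR_{xy}\le n_{xy}\le\ka\,o_xR_{xy}$ for $y\ne x$, then
        $\ka^{-2k}g(i,x)\le o_x\le\ka^{2k}g(i,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule and the matrix-tree theorem (see \cite{Ch} or
\cite[Section 6.3]{FW}), $g(i,x)$ is a ratio of two polynomials in $\la$ and the
rates, each with nonnegative coefficients and degree at most $k$. This proves
(a). For (b), write $n_{xy}=o_xR'_{xy}$, with $R'_{xy}$ within a factor $\ka$ of
$R_{xy}$. Balancing entrances and exits at $y\notin\Ga$ gives
\[
  1_{\{y=i\}}+\sum_{x\notin\Ga,\,x\ne y}o_xR'_{xy}
  =o_y\Big(\la+\sum_{z\ne y}R'_{yz}\Big).
\]
Hence $o$ is the function $g(i,\cdot)$ for the rates $R'$, and (a) applies.
\end{proof}

\subsection{Perturbation of the time}

Part (a) of the next lemma is a weak form of the steepest increase property of
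phase-type densities \cite{Yao}.

\begin{lemma}\label{L:time}
For all states $i$ and $j$:
\begin{enumerate}[(a)]
  \item $p_{t'}(i,j)\le C(t'/t)^Cp_t(i,j)$ whenever $0<t\le t'$;
  \item $p_{(n-1)s}(i,j)\le Cp_{ns}(i,j)+Ce^{-cn}$ for $s>0$ and integers
        $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=k!$, and consider the discrete chain with transition matrix $p_{s/N}$.
Divide a path of $k^2N$ steps into $kN$ blocks of $k$ steps. Each block contains
a loop of length at most $k$, so some length $\ell$ occurs in at least $N$
blocks. The path therefore contains disjoint loops of total length exactly $N$.
There are at most $C$ possibilities for their positions. Given the positions,
summing over the loops bounds the probability of such paths from $i$ to $j$ by
$p_{(k^2-1)s}(i,j)$. Thus $p_{k^2s}\le Cp_{(k^2-1)s}$ entrywise. By the
semigroup property, $p_{t+s}\le Cp_t$ for $s\le t/k^2$, and iteration gives (a).

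Call $y$ good if $p_s(y,y)\ge k^{-N}$. Give each state a successor to which the
discrete chain moves with probability at least $1/k$. Following successors from
any state leads within $k-1$ steps to a cycle. The length of the cycle divides
$N$, so its states are good. Hence, from any state, a good state is visited
within time $s$ with probability at least $k^{-k}$. The probability of no such
visit by time $(n-1)s$ is therefore at most $Ce^{-cn}$. On the complementary
event, stop at the first good state $y$ and use
$p_r(y,j)\le k^Np_{r+s}(y,j)$. This proves (b).
\end{proof}

\subsection{The meeting of two independent chains}

\begin{lemma}\label{L:meet}
Suppose $R$ is irreducible, with stationary distribution $\pi$. Let $Y$ and $Y'$
be independent chains with generator $R$, started at distinct states $x$ and
$y$, and let $\tau$ be their first meeting time. Then, for every state $j$,
\[
  \pi_xR_{xy}\,E\int_0^\tau\big(1_{\{Y(t)=j\}}+1_{\{Y'(t)=j\}}\big)\,dt
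  \le C\pi_j .
\]
\end{lemma}

\begin{proof}
We use the occupation identity \cite[Section 2.2]{AF}: if $\si$ is an integrable
stopping time with $Y(\si)=Y(0)$, then the expected time at $j$ before $\si$ is
$\pi_jE[\si]$. The commute time $d(x,y)=E^x[\tau_y]+E^y[\tau_x]$ is a metric. By
the identity, $\pi_xd(x,y)$ is the expected time at $x$ before $\tau_y$,
starting from $x$. Therefore,
\begin{equation}\label{commute}
  \pi_xR_{xy}\,d(x,y)\le1 .
\end{equation}
Denote the expectation in the lemma by $u_j(x,y)$. It suffices to prove that
$u_j(x,y)\le C\pi_jd(x,y)$.

We first prove this with $d(x,y)$ replaced by the diameter $D$ of the metric.
Choose $z$ with $\pi_z\ge1/k$. Applying the identity at the first return to the
initial state after time $t$ shows that the expected time at $z$ in any interval
of length $t$ is at least $t/k-D$. Take $t=2kD$ and the interval $[t,2t]$. By
Lemma \ref{L:time}(a), $p_t(\cdot,z)\ge c$, and hence $E[\tau]\le CD$. Applying
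the identity to each chain, at its first return to its initial state after
$\tau$, now gives
\begin{equation}\label{diam}
  u_j(x,y)\le C\pi_jD .
\end{equation}

List the states as $y_1=x,y_2,\ldots,y_k$, so that $d_l=d(x,y_l)$ is
nondecreasing. For $l\ge2$, let $F_l=\{y_1,\ldots,y_l\}$, and let $U_l$ be the
maximum of $u_j$ on $F_l\times F_l$. The chain watched only while in $F_l$ has
stationary distribution $\pi/\pi(F_l)$, and its commute times are $\pi(F_l)$
times the original ones. Start both chains in $F_l$, and stop when they meet or
one of them leaves $F_l$. By \eqref{diam} for the watched chain, their expected
time at any $w\in F_l$ is at most $C\pi_wd_l$. By \eqref{commute}, the
probability that they are stopped by a jump to $y_n$, where $n>l$, is at most
\[
  Cd_l\sum_{w\in F_l}\pi_wR_{wy_n}\le\frac{Cd_l}{d_n-d_l}.
\]
This probability is also at most one, so it is at most $Cd_l/d_n$. By the strong
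Markov property,
\[
  U_l\le C\pi_jd_l+C\sum_{n>l}\frac{d_l}{d_n}\,U_n .
\]
Downward induction on $l$ gives $U_l\le C\pi_jd_l$. Choosing $l$ so that $y_l=y$
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random
Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{ACGM} L. Avena, F. Castell, A. Gaudilli\`ere, and C. M\'elot.
Approximate and exact solutions of intertwining equations through random
spanning forests. arXiv:1702.05992.

\bibitem{BL} J. Beltr\'an and C. Landim. Tunneling and metastability of
continuous time Markov chains, I and II. \emph{J. Stat. Phys.} 140 (2010) and
149 (2012).

\bibitem{BEGK1} A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein. Metastability
and low lying spectra in reversible Markov chains. \emph{Comm. Math. Phys.} 228
(2002).

\bibitem{BEGK2} A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein. Metastability
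in reversible diffusion processes I. \emph{J. Eur. Math. Soc.} 6 (2004).

\bibitem{BGK} A. Bovier, V. Gayrard, and M. Klein. Metastability in reversible
diffusion processes II. \emph{J. Eur. Math. Soc.} 7 (2005).

\bibitem{Ch} S. Chaiken. A combinatorial proof of the all minors matrix tree
theorem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).

\bibitem{Dh} S. W. Dharmadhikari. Sufficient conditions for a stationary process
to be a function of a finite Markov chain. \emph{Ann. Math. Statist.} 34 (1963).

\bibitem{DF} P. Diaconis and J. A. Fill. Strong stationary times via a new form
of duality. \emph{Ann. Probab.} 18 (1990).

\bibitem{DLLN} G. Di Ges\`u, T. Leli\`evre, D. Le Peutrec, and B. Nectoux. Jump
Markov models and transition state theory: the quasi-stationary distribution
approach. \emph{Faraday Discuss.} 195 (2016).

\bibitem{DD} N. Dmitriev and E. Dynkin. On characteristic roots of stochastic
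matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946).

\bibitem{Ea} M. S. P. Eastham. \emph{The Spectral Theory of Periodic
Differential Equations}. Scottish Academic Press, 1973.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of
Dynamical Systems}. Third edition, Springer, 2012.

\bibitem{KrS} N. V. Krylov and M. V. Safonov. A certain property of solutions of
parabolic equations with measurable coefficients. \emph{Math. USSR-Izv.} 16
(1981).

\bibitem{KW} S. Kube and M. Weber. A coarse graining method for the
identification of transition rates between molecular conformations. \emph{J.
Chem. Phys.} 126 (2007).

\bibitem{KS1} T. G. Kurtz and J. Swanson. Finite Markov chains coupled to
general Markov processes and an application to metastability I.
arXiv:1906.03212.

\bibitem{KS2} T. G. Kurtz and J. Swanson. Finite Markov chains coupled to
general Markov processes and an application to metastability II.
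arXiv:2101.07290.

\bibitem{La} C. Landim. Metastable Markov chains. \emph{Probab. Surv.} 16
(2019).

\bibitem{LMS} C. Landim, D. Marcondes, and I. Seo. A resolvent approach to
metastability. \emph{J. Eur. Math. Soc.} 27 (2025).

\bibitem{LS} J. Lee and I. Seo. Non-reversible metastable diffusions with Gibbs
invariant measure II: Markov chain convergence. arXiv:2008.08295.

\bibitem{OC} C. A. O'Cinneide. Characterization of phase-type distributions.
\emph{Stochastic Models} 6 (1990).

\bibitem{RS} F. Rezakhanlou and I. Seo. Scaling limit of small random
perturbation of dynamical systems. \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 59 (2023).

\bibitem{RP} L. C. G. Rogers and J. W. Pitman. Markov functions. \emph{Ann.
Probab.} 9 (1981).

\bibitem{Yao} R. Yao. A proof of the steepest increase conjecture of a
phase-type density. \emph{Stochastic Models} 18 (2002).

\end{thebibliography}

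\end{document}
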